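\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Intermediate Ricci curvature on $M^n\times\R^2$]{Metrics of nonnegative intermediate Ricci curvature on $M^n\times\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Gromoll--Tapp classification of nonnegatively curved metrics on $M^2\times\R^2$ to complete metrics with $\Ric_n\geq0$ on $M^n\times\R^2$, where $M^n$ is any closed manifold. Nothing is assumed at infinity, and the curvature hypothesis is sharp.
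\end{abstract}
\maketitle

\section{Introduction}\label{intro}

An open manifold of nonnegative sectional curvature is a vector bundle over a soul~\cite{CG}, and it projects onto the soul by a Riemannian submersion~\cite{P}. Gromoll and Tapp used this structure to classify the complete nonnegatively curved metrics on $M^2\times\R^2$, where $M^2$ is a closed surface: apart from local products, they are Riemannian quotients $(M^2\times\R^2\times\R)/\R$~\cite{GT}. Nontrivial plane bundles are much more flexible~\cite{W}. For partial results on $S^2\times\R^3$, see~\cite{T}.

In this paper we determine how much curvature this rigidity requires. Recall that $\Ric_k\geq0$ means that $\sum_{i=1}^kK(v,e_i)\geq0$ for all orthonormal $v,e_1,\dots,e_k$. The condition weakens as $k$ grows. In dimension $n+2$ it runs from nonnegative sectional curvature at $k=1$ to nonnegative Ricci curvature at $k=n+1$. Our main theorem says that the classification holds up to $k=n$, in every dimension and for every fundamental group:

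\begin{theorem}\label{main}
Let $M^n$ be a closed connected manifold, $n\geq2$. Any complete metric with $\Ric_n\geq0$ on $M^n\times\R^2$ is isometric to one of the following, where $N^n$ is a closed Riemannian manifold and $F$ is $\R^2$ with a complete metric.
\begin{enumerate}
\item A local product $(\tilde N\times F)/\pi_1(N)$. Here $F$ has nonnegative curvature, and $\pi_1(N)$ acts on $\tilde N$ by deck transformations and on $F$ by isometries with a common fixed point.
\item A Riemannian quotient $(N\times F\times\R)/\R$. Here $F$ is rotationally symmetric, and $\R$ acts by the flow of a Killing field on $N$, by rotations of nonzero speed on $F$, and by translations on $\R$.
\end{enumerate}
\end{theorem}

Nontrivial local products occur already for the $2$-torus. For example, a flat plane bundle with irrational holonomy is not a product, and it has quadratic volume growth, whereas the metrics in (2) have linear growth.

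In the dimension of~\cite{GT}, the weaker hypothesis turns out to imply the stronger one, and we can say exactly which metrics occur:

\begin{theorem}\label{four}
For a complete metric on $M^2\times\R^2$, with $M^2$ closed and connected, the following are equivalent: {\rm(a)} $\Ric_2\geq0$; {\rm(b)} the sectional curvature is nonnegative; {\rm(c)} the metric has the form {\rm(1)} or {\rm(2)} with both $N$ and $F$ nonnegatively curved.
\end{theorem}

Let $\kappa_1\leq\dots\leq\kappa_{n+1}$ be the eigenvalues of $R(\cdot,v)v$ on $v^\perp$, so that our hypothesis reads $\kappa_1+\dots+\kappa_n\geq0$. No part of the last eigenvalue can be added to this sum:

\begin{prop}\label{sharp}
For all $n\geq2$ and $\delta>0$, there is a complete metric on $S^n\times\R^2$ with $\kappa_1+\dots+\kappa_n+\delta\kappa_{n+1}>0$ for every unit vector $v$, which has neither of the forms in Theorem~\ref{main}.
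\end{prop}

The theorems of Cheeger--Gromoll and Perelman do not apply under our hypothesis, and most of the work goes into finding a soul. Busemann functions are still partially convex~\cite{Wu,Sh}. However, their properness is an extra assumption in Shen's theory~\cite{Sh}, and it can fail even when $\Ric_2>0$~\cite{X}. Chen and Ma recently proved that it holds when $\Ric\geq0$ and the volume growth is at most quadratic~\cite{CM}. Their paper, which shows that a complete contractible $4$-manifold with $\Ric_2\geq0$ is diffeomorphic to $\R^4$, is the closest to ours in method. Lemma~\ref{proper} is their result, and for $\Ric_2\geq0$ they have counterparts of Lemmas~\ref{growth}, \ref{rays} and~\ref{good}.

In Section~\ref{buse} we show that the topology forces the Busemann function to be proper. In Section~\ref{cycles} we minimize area in its sublevel sets. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and the other two statements in Section~\ref{rigidity}.

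\section{Volume growth and Busemann functions}\label{buse}

In Sections~\ref{buse}--\ref{proofmain}, $E$ is a complete connected open manifold of dimension $n+2\geq4$ with $\Ric_n\geq0$. Fix $p\in E$. We write $\tr_P$ for the trace over a subspace $P$. The first lemma is a Heintze--Karcher estimate~\cite{HK} for a weighted area minimizer; compare~\cite[Theorem 1.4]{CM}. For currents and varifolds we refer to~\cite{F,Si}.

\begin{lem}\label{growth}
If $H_n(E;\Z)\neq0$, then $\vol B(p,R)=O(R^2)$.
\end{lem}

\begin{proof}
Fix a homologically nontrivial $n$-cycle of mass $m$, and let $R$ be so large that it lies in $B(p,R)$. Choose a smooth function $\rho$ within $R$ of $3R-\dist(p,\cdot)$, with $|\nabla\rho|\leq2$ and with $0$ as a regular value. Give $\{\rho>0\}$ the metric $(R/\rho)^2g$. In this metric the level sets of $\rho$ near $0$ are convex. So for small $\delta$, projection along their orthogonal trajectories is a $1$-Lipschitz retraction onto $\{\rho\geq\delta\}$. The class of our cycle therefore contains a mass minimizing integral cycle $T\neq0$ with compact support $Z\subset\{\rho>0\}$. In terms of $g$,
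\begin{equation}\label{weighted}
\int(R/\rho)^n\,d\|T\|\leq m,
\end{equation}
and the mean curvature of the varifold of $T$ is at most $2n/\rho$. Pick $z\in Z$ and put $r=\rho(z)/20$. On $B(z,5r)$ we have $10r\leq\rho\leq30r$, so the mean curvature there is at most $n/r$.

Let $d=\dist(Z,\cdot)$ and $d_z=\dist(z,\cdot)$. We claim that
\begin{equation}\label{lap}
\Delta d\leq 1/d+n/r
\end{equation}
at each point $y\notin Z$ with $d+d_z<3r$ at which $d$ has a second order expansion. Let $\gamma:[0,l]\to E$ be the minimal geodesic from $Z$ to $y$, with $x=\gamma(0)$ and $v=\gamma'(0)$. Identify the tangent spaces along $\gamma$ by parallel transport, and write $R_s(\xi)=R(\xi,\gamma',\gamma',\xi)$ at $\gamma(s)$. The curve $s\mapsto\exp_{\gamma(s)}\xi$ has length $l-\frac12\int_0^lR_s(\xi)\,ds+O(|\xi|^3)$. Hence, with $Q=\Hess_yd+\int_0^lR_s\,ds$ and any $\eps>0$, the function
$$\psi(\exp_x\xi)=\lb v,\xi\rb+\tfrac12Q(\xi)-\eps|\xi|^2$$
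has a strict local maximum on $Z$ at $x$. So does $\psi_A=\psi+A\psi^2$ for any $A>0$. Test the first variation of $T$ with $\chi(\psi_A)\nabla\psi_A$ near $x$, where $\chi\geq0$ is nondecreasing and is positive only above a level just below $0$. This shows that $\tr_P\Hess_x\psi_A\leq n/r$ for some $n$-plane $P$. Letting $A\to\infty$ and $\eps\to0$, we find an $n$-plane $P\perp v$ with $\tr_PQ\leq n/r$. For a unit vector $\mu$ orthogonal to $P$ and $v$, the variation field $(s/l)\mu$ gives $\Hess_yd(\mu,\mu)\leq1/l-\int_0^l(s/l)^2R_s(\mu)\,ds$. Therefore
$$\Delta d(y)\leq\frac1l+\frac nr-\int_0^l\Big(\big(1-\frac{s^2}{l^2}\big)\tr_PR_s+\frac{s^2}{l^2}\Ric(\gamma',\gamma')\Big)ds,$$
which proves~\eqref{lap}.

Since $d^2$ is semiconcave, $\Delta(d^2/2)\leq2+nd/r$ as distributions on $\{d+d_z<3r\}$. Let $\zeta$ be a nonincreasing function of $d+d_z$ which equals $1$ up to $2r$ and vanishes from $3r$ on. Then $\lb\nabla\zeta,\nabla d\rb\leq0$, so $I(s)=\int_{\{d<s\}}\zeta$ satisfies $sI'\leq(2+ns/r)I$. Thus
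$$\vol B(z,r)\leq I(r)\leq e^nr^2\limsup_{s\to0}I(s)/s^2\leq C(n)\,r^2\,\|T\|(B(z,5r)).$$
The last step is a covering argument, since small balls of radius $s$ centered on $Z$ carry mass at least $c(n)s^n$. By Bishop--Gromov, $\vol B(p,R)\leq(5R/r)^{n+2}\vol B(z,r)$. With~\eqref{weighted}, this gives $\vol B(p,R)\leq C'(n)\,mR^2$.
\end{proof}

Let $b(x)=\lim_{R\to\infty}\big(R-\dist(x,\partial B(p,R))\big)$ be the Busemann function of~\cite{Sh}. The next lemma is part of~\cite[Theorem 1.10]{CM}. We include a proof along the lines of theirs.

\begin{lem}[Chen--Ma]\label{proper}
If $\vol B(p,R)=O(R^2)$, then the sublevel sets of $b$ are compact.
\end{lem}

\begin{proof}
Suppose that $x_i\to\infty$ and $b(x_i)$ is bounded above. A subsequence of $f_i=\dist(p,x_i)-\dist(\cdot,x_i)$ converges locally uniformly to a subharmonic function $f\leq b$ with $|\nabla f|=1$ almost everywhere. Put $R=\dist(p,x_i)$, $u=f_i-f$ and $w=f_i+f$. Almost everywhere,
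$$\lb\nabla u,\nabla w\rb=0,\qquad|\nabla u|^2+|\nabla w|^2=4.$$
Fix $\eps\in(0,1)$. Constants below are independent of $\eps$ and $i$. For large $i$ we have $|u|\leq\eps$ on $B(p,1)$. Also $u(x_i)\geq R-C$, so the set $\{|u|\leq2\eps,\ w\geq-2\}$ lies in the annulus $A=\{R/4\leq\dist(x_i,\cdot)\leq2R\}$.

Let $\zeta$ be a cutoff function equal to $1$ on $A$, supported where $R/8\leq\dist(x_i,\cdot)\leq3R$, with $|\nabla\zeta|\leq C/R$. On its support $\Delta f_i\geq-C_1/R$ and $\Delta f\geq0$. Integration by parts then gives $\int\zeta\,|\Delta u|\leq C\vol B(p,4R)/R\leq CR$. Let $0\leq\varphi\leq1$ equal $1$ on $[-\eps,\eps]$ and vanish outside $[-2\eps,2\eps]$. Testing $\Delta u$ against $\zeta\int_0^u\varphi$ yields
$$\int_A\varphi(u)|\nabla u|^2\leq C\eps R.$$
Next let $\chi(s)=e^{C_1(s+2)/R}\min\{(s+2)_+,4\}$. Then $\chi'\geq C_1\chi/R$, $\chi'\geq1$ on $(-2,2)$, and $\chi\leq C$ for $s\leq3R$. Testing $\Delta w\geq-C_1/R$ against $\varphi(u)\chi(w)$, we get
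$$\int\varphi\chi'|\nabla w|^2\leq\frac{C_1}{4R}\int\varphi\chi\,(|\nabla w|^2+|\nabla u|^2)\leq\frac14\int\varphi\chi'|\nabla w|^2+C\eps.$$
So $\int_{B(p,1)}|\nabla w|^2\leq C\eps$. Since $w\to2f$, it follows that $4\vol B(p,1)\leq C\eps$, which is false for small $\eps$.
\end{proof}

From now on we assume that $b$ has compact sublevel sets. Let $\Ray_x$ be the set of unit vectors $v\in T_xE$ such that $\gamma_v(s)=\exp(sv)$ satisfies $b(\gamma_v(s))=b(x)+s$ for all $s\geq0$. The only other properties of $b$ that we use are that it is $1$-Lipschitz and that each $\Ray_x$ is nonempty~\cite{Sh}. All three properties pass to the pullback of $b$ to a finite cover. Notice that $\Ray=\bigcup_x\Ray_x$ is closed.

\begin{lem}\label{support}
For each compact set there is a $\Lambda>0$ such that, for $x$ in this set, $v\in\Ray_x$ and $|\xi|\leq1/\Lambda$,
\begin{equation}\label{lower}
b(\exp_x\xi)\geq b(x)+\lb v,\xi\rb-\Lambda|\xi|^2.
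\end{equation}
Moreover, for each $\eps>0$, the function $e^{\Lambda b}$ has a smooth lower support function $u_\eps$ at $x$ such that $\nabla u_\eps(x)$ is a positive multiple of $v$, and $\tr_P\Hess_xu_\eps\geq-\eps$ for all $n$-planes $P$.
\end{lem}

\begin{proof}
The functions $\beta_s=b(x)+s-\dist(\cdot,\gamma_v(s))$ are smooth near $x$, support $b$ from below at $x$, and increase with $s$. Taking $s$ below the injectivity radius gives~\eqref{lower}, and also a uniform bound $\Hess_x\beta_s\geq-\Lambda_0$ for all larger $s$. The vector $v$ is in the kernel of this Hessian. By second variation, its trace over any $n$-plane in $v^\perp$ is at least $-n/s$. An arbitrary $n$-plane $P$ has a basis $e_1,\dots,e_{n-1},\cos\theta\,e_n+\sin\theta\,v$, with $e_1,\dots,e_n,v$ orthonormal. Hence $\tr_P\Hess_x\beta_s\geq-n/s-(n-1)\Lambda_0\sin^2\theta$. Take $\Lambda\geq n\Lambda_0$, and $u_\eps=e^{\Lambda\beta_s}$ with $s$ large.
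\end{proof}

In particular, $e^{\Lambda b}$ is subharmonic on minimal $n$-dimensional submanifolds of the compact set. Also, by~\eqref{lower}, along a smooth curve $\sigma$ we have $(b\circ\sigma)'=\lb\sigma',v\rb$ for all $v\in\Ray_\sigma$, wherever the derivative exists. Call $x$ \emph{critical} if $0$ is in the convex hull of $\Ray_x$. Near a noncritical point, $b$ strictly decreases along some smooth vector field.

The next lemma replaces Perelman's flat strips.

\begin{lem}\label{rays}
Let $\Sigma^n\subset E$ be a minimal submanifold, possibly incomplete, on which $b$ is constant. Let $x\in\Sigma$ and $v\in\Ray_x$.
\begin{enumerate}
\item $v$ is normal to $\Sigma$, its shape operator $A_v$ vanishes, and the parallel fields along $\gamma_v$ with initial value in $T_x\Sigma$ are Jacobi fields.
\item $\Hess_x\beta_s\geq-1/s$.
\item $\Ray|_\Sigma$ is invariant under parallel transport in the normal bundle.
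\end{enumerate}
\end{lem}

\begin{proof}
The ray $\gamma=\gamma_v$ minimizes the distance to $\Sigma$. So $v$ is normal, and the index form $I$ is positive semidefinite on compactly supported fields along $\gamma$ which are initially tangent to $\Sigma$. Let $e_1,\dots,e_n$ be parallel fields extending an orthonormal basis of $T_x\Sigma$, and let $\varphi_L(s)=(1-s/L)_+$. Then $\sum_iI(\varphi_Le_i,\varphi_Le_i)\leq n/L$. By Cauchy--Schwarz, $I(e_i,W)=\lim_{L\to\infty}I(\varphi_Le_i,W)=0$ for every admissible $W$. Thus $A_v=0$ and $R(e_i,\gamma')\gamma'=0$, proving (1). Now $\Ric_n\geq0$ forces the remaining eigenvalue of $R(\cdot,\gamma')\gamma'$ to be nonnegative, which gives (2).

Statement (3) is local. Let $r$ be the distance to $\Sigma$, let $S=\{r=r_0\}$ be a thin smooth tube, and let $Z\subset S$ be the set where $b$ attains its upper bound $b(\Sigma)+r_0$. Identify $S$ with the unit normal bundle, so that $Z$ is identified with $\Ray|_\Sigma$. Let $D$ be the field of $n$-planes on $S$ obtained from $T\Sigma$ by radial parallel transport. By second variation, $\tr_D\Hess r\leq0$. By (1), at points of $Z$ the plane $D$ is the horizontal space of the normal connection.

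Bony's theorem~\cite{B} says that a closed set is invariant under the flow of a smooth vector field which is orthogonal to all of its exterior normals. So it suffices to show that $d\varphi(D_z)=0$ whenever $z\in Z$ and $\varphi$ is a smooth function on $S$ with $\varphi(z)=0$ and $\varphi<0$ on $Z\setminus\{z\}$ near $z$. Suppose not. For large $A$, the function $\chi=e^{A\varphi}-1$ has $\tr_D\Hess^S\chi\geq1$ on a small ball $B\subset S$ about $z$. Since $\Ray_z=\{\nabla r\}$, we may assume that all vectors in $\Ray|_B$ make an acute angle with $\nabla r$. For small $\delta>0$, the maximum of $e^{\Lambda b}+\delta\chi$ on $B$ is attained at an interior point. There,
$$\tr_D\Hess^Su_\eps=\tr_D\Hess u_\eps-\lb\nabla u_\eps,\nabla r\rb\tr_D\Hess r\geq-\eps.$$
For $\eps<\delta$ this contradicts the fact that $u_\eps+\delta\chi$ has a local maximum.
\end{proof}

Call $t\in\R$ \emph{good} if the set of critical points in $\{b=t\}$ supports no nonzero stationary integral $n$-varifold. The following packing argument is of the same kind as~\cite[Lemma 10.1]{CM}.

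\begin{lem}\label{good}
Almost every $t$ is good.
\end{lem}

\begin{proof}
Fix $A$, and consider the levels $t\leq A$ which contain such a varifold of mass at most $A$. By the monotonicity formula, the $\delta$-neighborhood of its support has volume at least $c\delta^2$ for small $\delta$, where $c=c(A)>0$. By~\eqref{lower}, nearby critical points satisfy $|b(x)-b(y)|\leq\Lambda\dist(x,y)^2$. So these neighborhoods are disjoint for levels more than $4\Lambda\delta^2$ apart. The critical points in $\{b\leq A\}$ form a compact null set, because $b$ is not differentiable at them. Its $\delta$-neighborhood therefore has volume $o(1)$. It follows that the levels in question are covered by $o(\delta^{-2})$ intervals of length $8\Lambda\delta^2$.
\end{proof}

\section{Area minimizing cycles}\label{cycles}

In this section $E$ is oriented. We use the following regularity theorem~\cite[Theorem 1.1]{DMS}: the interior singular set of an $n$-dimensional area minimizing integral current $T$ in a smooth Riemannian manifold is countably $(n-2)$-rectifiable.

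It implies that for each compact set $S$ of interior singular points there are Lipschitz functions $0\leq\zeta_j\leq1$, vanishing near $S$, with
\begin{equation}\label{cutoff}
\int\big((1-\zeta_j)^2+|\nabla\zeta_j|^2\big)\,d\|T\|\to0.
\end{equation}
Indeed, $\|T\|(B(x,s))\leq Cs^n$ near $S$. So the usual ball cutoffs work for an $\mathcal H^{n-2}$-null set, and logarithmic cutoffs work for a subset of a Lipschitz image of an $(n-2)$-cube. Treat the countably many pieces of $S$ with summable errors, and take the minimum of finitely many of the cutoffs, using compactness.

By a \emph{sheet} we mean a component $\Sigma$ of the regular set of a compactly supported integral $n$-cycle which is area minimizing in small balls. By~\eqref{cutoff}, a sheet is itself a stationary integral cycle. The original cycle is a sum of sheets with positive multiplicities, and the sum is finite by the monotonicity formula. Testing $\Delta_\Sigma e^{\Lambda b}\geq0$ against $\zeta_je^{\Lambda b}$ shows that $b$ is constant on each sheet, so Lemma~\ref{rays} applies.

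Let $C$ be a component of $\{b\leq t\}$. A \emph{minimizer in $C$} is an integral $n$-cycle of least mass among those which are supported in $C$ and represent a given nonzero class in $H_n(E;\Z)$. By the compactness theorem, one exists as soon as there is a competitor.

\begin{lem}\label{local}
A minimizer $T$ in $C$ is area minimizing in small balls of $E$.
\end{lem}

\begin{proof}
Let $B$ be a small closed ball such that the restriction $T_B$ is integral. Let $T'$ have least mass among the integral currents in $B$ with boundary $\partial T_B$. By convexity, $T'$ is area minimizing in a larger ball. The closure of each component of its interior regular set meets $\spt\partial T_B$. Otherwise that component would be a cycle, by~\eqref{cutoff}, and could be discarded.

For $a>e^{\Lambda t}$, the function $(e^{\Lambda b}-a)_+$ is subharmonic on the regular set and vanishes near $\spt\partial T_B$. By~\eqref{cutoff} it is constant on each component, and hence zero. Thus $\spt T'\subset C$. So $T-T_B+T'$ is a competitor, and $T_B$ has the same mass as $T'$.
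\end{proof}

The normal holonomy group of a sheet is a group of rotations preserving $\Ray_x$. Call the sheet \emph{exceptional} if this group is nontrivial and $\Ray_x$ lies in a line. In that case $\Ray_x=\{\pm v\}$ and the group is $\{\pm1\}$.

\begin{lem}\label{geodesic}
Let $t$ be good, and let $\Sigma$ be a sheet of a minimizer in $C$. If $\Sigma$ is not exceptional, then $\overline\Sigma$ is a closed totally geodesic submanifold.
\end{lem}

\begin{proof}
If $\Ray_x$ spans the normal plane, then $\Sigma$ is totally geodesic by Lemma~\ref{rays}. Otherwise the holonomy is trivial. Let $V$ be a parallel unit normal field. If $b(\Sigma)=t$, require also that $\lb V,v\rb<0$ for all $v\in\Ray|_\Sigma$. Since $t$ is good, this leaves a nonempty open set of choices. The variation $\exp(s\zeta_jV)$ stays in $C$ for small $s\geq0$, and its first variation vanishes. Hence
$$\int_\Sigma\zeta_j^2\Big(|A_V|^2+\sum_{i=1}^nK(V,e_i)\Big)\leq\int_\Sigma|\nabla\zeta_j|^2\to0.$$
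So $A_V=0$ for two independent $V$, and again $\Sigma$ is totally geodesic.

Let $S$ be the singular set of the minimizer. If a geodesic of $\Sigma$ starting at $x$ reaches $S$ within unit time, then $\zeta_j(x)$ is at most the integral of $|\nabla\zeta_j|$ along it. By~\eqref{cutoff} and the invariance of Liouville measure, such geodesics form a null set. Fix a small $\rho>0$. For almost all $x\in\Sigma$, the exponential image of the $\rho$-ball in $T_x\Sigma$ is then a totally geodesic disk in $\overline\Sigma$. Taking limits, every point of $\overline\Sigma$ is the center of such a disk.

Two such disks through a point $y$ are both orthogonal to a vector in $\Ray_y$. If they were not tangent, they would cross along an $(n-1)$-dimensional subset of $S$, which is impossible. So the disks fit together into disjoint complete totally geodesic submanifolds, and there is only one since $\Sigma$ is connected. It has finite volume and injectivity radius at least $\rho$, so it is compact.
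\end{proof}

The second variation gives no such information on an exceptional sheet. We dispose of these by a topological argument. When $H_n(E;\Z)=\Z$, call a sheet \emph{odd} if it represents an odd multiple of the generator.

\begin{lem}\label{odd}
If $E$ is homotopy equivalent to a closed oriented $n$-manifold, then $E$ or a double cover of $E$ contains no odd exceptional sheet.
\end{lem}

\begin{proof}
Let $\Sigma$ be any sheet with $\Ray_x=\{\pm v\}$. Let $c=b(\Sigma)$, and let $L\to\Sigma$ be the line bundle spanned by $\Ray$. By Lemma~\ref{rays}, $\exp:L\to E$ is an isometric immersion for the locally product metric on $L$, and $b(\exp\xi)=c+|\xi|$. Its image $W$ has locally finite area, and it is a cycle mod $2$ by~\eqref{cutoff} and the coarea formula. Let $w\in H^1(E;\Z_2)$ be the dual class. The support of $W$ lies in $\{b\geq c\}$ and meets $\{b=c\}$ exactly in $\overline\Sigma$. Near $\Sigma$ it is an embedded hypersurface. Since the normal bundle of $\Sigma$ is oriented, $w|_\Sigma=w_1(L)$. In particular, $w\neq0$ if $\Sigma$ is exceptional.

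Now suppose that $\Sigma$ is odd and exceptional. Let $\hat E$ be the double cover defined by $w$, with deck transformation $\tau$. The preimage $\Sigma_1$ of $\Sigma$ is an odd sheet with trivial normal holonomy. Its class $w^{(1)}$ is the pullback of $w$, so it vanishes. Suppose that $\hat E$ contains an odd exceptional sheet $\Sigma_2$, with hypersurface $W_2$ and class $w^{(2)}\neq0$. By Poincar\'e duality in the closed manifold homotopy equivalent to $\hat E$,
\begin{equation}\label{cap}
w^{(2)}\cap[\Sigma']\neq0\quad\text{for every odd sheet }\Sigma'\subset\hat E.
\end{equation}

If $b(\Sigma_2)>c$, then $\overline\Sigma_1$ misses the support of $W_2$, contrary to~\eqref{cap}. Suppose that $b(\Sigma_2)<c$. The cover is trivial over $\{b<c\}$, so $\tau\overline\Sigma_2$ misses $\overline\Sigma_2$. As it lies in the same level of $b$, it misses the support of $W_2$, again contrary to~\eqref{cap}. So $b(\Sigma_2)=c$.

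Near a point where $\Sigma_1$ and $\Sigma_2$ are tangent, they are graphs whose difference $u$ satisfies an elliptic inequality $|a^{ij}\partial_i\partial_ju|\leq C(|u|+|Du|)$. If $u$ vanished to infinite order, unique continuation~\cite{A} would make the sheets agree away from their singular sets. This is impossible, since their holonomy groups differ. At a zero of finite order $k\geq2$, the leading term of $u$ is harmonic for $a^{ij}$. So some derivative of order $k-2$ of a component of $u$ has a Hessian of rank at least two. The points of tangency therefore lie in countably many submanifolds of dimension $n-2$. At the other points of $\Sigma_1\cap\Sigma_2$, the tangent spaces are distinct hyperplanes of $v^\perp$. There $\Sigma_1$ is transverse to $W_2$ and $\Sigma_2$ is transverse to $W_1$, so these points form an $(n-1)$-manifold $Z$.

Let $\xi\in H^{n-1}(\hat E;\Z_2)$. On a compact smooth domain containing both sheets, represent the dual of $\xi$ by a map $q$ from a compact $3$-manifold, taking boundary to boundary. By general position, we may assume that $q$ misses the singular sets and the points of tangency, and is transverse to $\Sigma_1$, $\Sigma_2$ and $Z$. Then $q^{-1}(\Sigma_1)$ is a closed $1$-manifold representing $\xi\cap[\Sigma_1]$. It meets $W_2$ transversally, exactly in $q^{-1}(Z)$. The same holds with the indices exchanged. Thus, modulo $2$,
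$$\lb w^{(2)}\cup\xi,[\Sigma_1]\rb=\#q^{-1}(Z)=\lb w^{(1)}\cup\xi,[\Sigma_2]\rb=0.$$
Since $\xi$ was arbitrary, this contradicts~\eqref{cap}.
\end{proof}

In the rest of this section we move a minimizer sideways, as is done for hypersurfaces in splitting theorems such as~\cite{L}. In codimension two the tangent plane can tilt as it moves, which tends to increase area. The next lemma shows that the curvature term outweighs this effect.

\begin{lem}\label{jacobi}
For each compact set there is an $\eps>0$ with the following property. Let $\gamma$ be a unit speed geodesic starting in the set, and let $J_1,\dots,J_n\perp\gamma'$ be Jacobi fields with $J_i(0)$ orthonormal and $J_i'(0)=0$. Then $|J_1\wedge\dots\wedge J_n|(s)\leq1$ for $0\leq s\leq\eps$, with equality only if all $J_i$ are parallel on $[0,s]$.
\end{lem}

\begin{proof}
Choose a parallel orthonormal frame $e_1,\dots,e_n,\mu$ of $\gamma'^\perp$ with $e_i(0)=J_i(0)$. Let $R=R(\cdot,\gamma')\gamma'$ and $k=\sum\lb Re_i,e_i\rb$. Our hypothesis says that $(\tr R)\,\mathrm{Id}-R\geq0$. The $(\mu,\mu)$ entry of this operator is $k$, so $k\geq0$ and $\lb Re_i,\mu\rb^2\leq Ck$. Let $U$ solve $U'+U^2+R=0$ with $U(0)=0$, so that $J_i'=UJ_i$. Then
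$$I(s):=-\sum\lb Ue_i,e_i\rb=\int_0^s\Big(k+\sum|Ue_i|^2\Big).$$
The Riccati equation and Cauchy--Schwarz give $|\lb Ue_i,\mu\rb|\leq C\sqrt{sI}$, and hence $|\lb J_i,\mu\rb|\leq Cs\sqrt{sI}$. The logarithmic derivative of $|J_1\wedge\dots\wedge J_n|$ is the trace of $U$ over the span of the $J_i$. It is therefore at most $-I+Cs^2I\leq-I/2$ for small $s$. Equality in the lemma forces $I(s)=0$, so $Ue_i=0$ on $[0,s]$.
\end{proof}

Suppose that the conclusion of Lemma~\ref{rays}(1) holds along an open family of geodesic segments normal to a submanifold $(\Sigma^n,h)$. Then on this family the normal exponential map pulls the metric back to
\begin{equation}\label{block}
dr^2+h+G^2\eta^2,
\end{equation}
where $\eta$ is the connection form of the unit normal bundle and $G$ is a function. Indeed, horizontal vectors are sent to the parallel Jacobi fields $e_i$. The angular Jacobi field $J$ remains orthogonal to them because $\lb J,e_i\rb''=0$.

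A \emph{leaf} is a totally geodesic isometric immersion $\phi:N^n\to E$ of a closed connected oriented manifold, with trivial normal holonomy. By the maximum principle, $b\circ\phi$ is constant. A cycle $T$ \emph{contains} the leaf if $T=\phi_\#N+T'$, where the mass of $T$ is $\vol N$ plus the mass of $T'$.

\begin{lem}\label{fill}
Let $t$ be good, and suppose that a minimizer in $C$ contains a leaf $N\to C$. Then the leaves $N\to C$ homotopic to it in $E$ form a compact family $\Fam$ whose images cover $C$. Each $\phi\in\Fam$ with $b\circ\phi<t$ extends to a local isometry $N\times D^2\to E$, for some metric on the disk $D^2$.
\end{lem}

\begin{proof}
A totally geodesic map is determined by its differential at a point, so $\Fam$ is compact. Let $\phi\in\Fam$. For a parallel normal field $y\in\R^2$, put $\phi_y=\exp y$. Let $O$ be the open set of small $y$ for which $\phi_y(N)\subset C\cap\{b<t\}$. For $y\in O$ the cycle $(\phi_y)_\#N+T'$ is a competitor, so equality holds everywhere in Lemma~\ref{jacobi}. Thus the pulled back metric on $N\times O$ is $h+dr^2+G^2d\theta^2$, where $(r,\theta)$ are polar coordinates for $y$. In such a metric the slices $N\times\{y\}$ are leaves. Hence $\phi_y\in\Fam$ for all $y\in\overline O$.

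If $b\circ\phi<t$, then $O$ contains a disk about $0$. Moreover, $0\leq\sum_iK(\partial_\theta,e_i)=-\Delta_NG/G$, so $G$ is constant along $N$. This proves the last statement.

It remains to show that the union of the leaves is open in $C$ at a leaf with $b\circ\phi=t$. Since $t$ is good, there is a parallel normal field $V$ with $\lb V,v\rb<0$ for all $v\in\Ray$ along $\phi$. For small $y$ and $s$, and all $x\in N$, the function $b(\phi_{y+sV}(x))$ is then strictly decreasing in $s$. Suppose that $\phi_y(x_0)\in C$, with $y$ very small. Let $s_0$ be the infimum of the $s\geq0$ with $y+sV\in O$. Then $\phi_{y+s_0V}\in\Fam$, so $b$ is constant on its image. If $s_0>0$, this constant must be $t$, although $b(\phi_{y+s_0V}(x_0))<t$. So $s_0=0$ and $\phi_y\in\Fam$.
\end{proof}

\section{Proof of Main Theorem}\label{proofmain}

We first find the soul. This step uses only the homotopy type of $E$.

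\begin{prop}\label{soul}
Suppose that $E$ is homotopy equivalent to a closed $n$-manifold. Then either $E$ has the form {\rm(1)} of Theorem~\ref{main}, or it contains a closed totally geodesic submanifold $\Sigma^n$ with infinite normal holonomy group, such that $b$ is constant on $\Sigma$ and every unit normal vector lies in $\Ray$.
\end{prop}

\begin{proof}
By Lemmas~\ref{growth} and~\ref{proper}, the sublevel sets of $b$ are compact. By Lemma~\ref{odd}, there is an oriented finite cover $E'$ which is homotopy equivalent to a closed oriented $n$-manifold and has no odd exceptional sheet. Pull $b$ back to $E'$, and fix a cycle generating $H_n(E';\Z)$. For each large good $t$, minimize its class in the component of $\{b\leq t\}$ which contains it. Some sheet of the minimizer is odd. By Lemma~\ref{geodesic}, its closure $\Sigma$ is a closed totally geodesic submanifold.

Suppose that for some $t$ the normal holonomy group of $\Sigma$ is infinite. Then all unit normal vectors lie in $\Ray$, by Lemma~\ref{rays}(3). So $b=b(\Sigma)+\dist(\Sigma,\cdot)$. In particular $\Sigma$ is the minimum set of $b$, so it covers the minimum set of $b$ in $E$. This is the second alternative. We assume from now on that the holonomy group is finite for every large good $t$.

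\begin{claim}\label{large}
For all large good $t$, Lemma~\ref{fill} applies to the component of $\{b\leq t\}$ containing a fixed point $p\in E'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{large}]
This is clear if the holonomy group is always trivial. So suppose that for one $\Sigma$ it has order $q\geq2$, and let $c=b(\Sigma)$. Since $\Sigma$ is not exceptional, there is an $a>0$ with $\max_{v\in\Ray_x}\lb v,\xi\rb\geq a|\xi|$ for all normal vectors $\xi$ at all $x\in\Sigma$. By~\eqref{lower}, $b\geq c+\frac a2\dist(\Sigma,\cdot)$ near $\Sigma$, and a punctured neighborhood of $\Sigma$ has no critical points. Let $C_t$ be the component of $\{b\leq t\}$ containing $\Sigma$. Notice that $C_c=\Sigma$ and $C_t=\bigcap_{t'>t}C_{t'}$. So
$$t_1=\sup\{t: C_t\setminus\Sigma\text{ has no critical points}\}$$
is greater than $c$.

For good $t\in(c,t_1)$, minimize the class $q[\Sigma]$ in $C_t$. A sheet which is not contained in $\Sigma$ has a noncritical point. It therefore has trivial holonomy, and its closure is a leaf by Lemma~\ref{geodesic}. If there is no such sheet, the minimizer is $q\Sigma$, which contains the holonomy cover of $\Sigma$ as a leaf. So Lemma~\ref{fill} applies to $C_t$, and it remains to prove that $t_1=\infty$.

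By Lemma~\ref{rays}(2), $b$ is convex along geodesics in the open set $\Omega=\bigcup_{t<t_1}C_t$. So $C_t$ is locally convex for $c<t<t_1$. A shortest path in $C_t$ from $\Sigma$ to a point $x$ is then a geodesic normal to $\Sigma$, along which $b$ has slope at least $a$. Therefore, for $0\leq s\leq\dist(\Sigma,x)$, some point within distance $s$ of $x$ has $b\leq b(x)-as$. This property passes to all $x\in\overline\Omega$. By~\eqref{lower}, $\overline\Omega\setminus\Sigma$ has no critical points.

Suppose that $t_1<\infty$. Near a noncritical point of $\{b=t_1\}$, the set $\{b<t_1\}$ is the region on one side of a graph, and $\{b\leq t_1\}$ is its closure. Hence $\overline\Omega$ is open in $\{b\leq t_1\}$, and so equals $C_{t_1}$. The critical points outside $\Sigma$ form a closed set which misses $C_{t_1}$. This set also misses $C_t$ for some $t>t_1$, a contradiction.
\end{proof}

Consider the planes tangent to the leaves given by Lemma~\ref{fill}. They form a closed set. Over $\{b<t\}$, the local product structure shows that this set is invariant under parallel transport, and that each of its planes is preserved by all operators $R(X,Y)$. Choose such a plane at $p$ for each large good $t$, and let $P$ be a limit as $t\to\infty$. Every parallel translate of $P$ is preserved by the curvature operators, and $b$ is constant on the geodesics tangent to it. By the Ambrose--Singer theorem, $P$ defines a parallel distribution of rank $n$ on the universal cover $\tilde E$, along which $b$ is constant.

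Let $\mathcal D$ be the largest parallel distribution on $\tilde E$ along which $b$ is constant. It is invariant under $\Gamma=\pi_1(E)$. Suppose that it has rank $n+1$. Then $\tilde E=X\times\R$, and $\Gamma$ acts on $\R$ preserving the unbounded function $b$. This action contains no nontrivial translation, so it has a fixed point. Then $E$ deformation retracts to the closed $(n+1)$-manifold $X/\Gamma$, which is impossible.

So $\mathcal D$ has rank $n$, and $\tilde E=\tilde N\times F$ with $\Gamma$ acting diagonally. The surface $F$ is simply connected and open, and it has nonnegative curvature because $\Ric_n\geq0$. Thus $b$ is a convex function on $F$. The group $\Gamma$ acts cocompactly on its minimum set. If that set were noncompact, it would contain a line. Then $F$ would be flat and $b$ would be constant in the direction of the line, contrary to the maximality of $\mathcal D$. So the image of $\Gamma$ in the isometry group of $F$ has compact closure. By uniformization it fixes a point $o$. Finally, $N=(\tilde N\times\{o\})/\Gamma$ is closed, since it lies in a level set of $b$.
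\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be $M\times\R^2$ with the given metric. We may assume the second alternative of Proposition~\ref{soul}. All normal geodesics minimize the distance to $(\Sigma,h)$, so the normal exponential map is a diffeomorphism.

Since $E=M\times\R^2$, we have $H^2_c(E;\Z)=\Z$, and this group maps to zero in $H^2(E;\Z)$. So the normal bundle of $\Sigma$ is orientable with zero Euler class, and hence trivial. Write its unit circle bundle as $\Sigma\times S^1$, with angle $\theta$ and rotation field $\Theta=\partial_\theta$. By Lemma~\ref{rays}, the metric has the form~\eqref{block} on all of $E\setminus\Sigma$. As in~\cite{GT}, we now split the distance spheres about the soul.

\begin{claim}\label{normal}
For a suitable trivialization, there are a Killing field $Y$ on $\Sigma$ and a function $\psi(r)$ such that
$$\eta=d\theta-Y^\flat,\qquad G^{-2}=\psi(r)-|Y|^2.$$
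\end{claim}

\begin{proof}[Proof of Claim~\ref{normal}]
By~\eqref{block}, the second fundamental form of the distance sphere $S_r$ has rank at most one. So its sectional curvatures are those of $E$. As $\dim S_r=n+1$, it has nonnegative Ricci curvature. By Bochner's theorem, the harmonic form $\omega$ on $S_r$ cohomologous to $d\theta$ is parallel.

Two horizontal lifts $\alpha_1,\alpha_2$ of a geodesic of $\Sigma$ are geodesics of $S_r$, so each $\omega(\alpha_i')$ is constant. The lifts differ by a fixed rotation. Apply Stokes' theorem to the strip between them over $[0,L]$. It shows that $L\,(\omega(\alpha_1')-\omega(\alpha_2'))$ is the difference of the integrals of $\omega$ over two arcs of fibers, which is bounded independently of $L$. Hence $\omega(\alpha_1')=\omega(\alpha_2')$.

Thus $\omega=a\eta+Y^\flat$, for a function $a$ on $S_r$ and a vector field $Y$ on $\Sigma$. The field $Y$ is Killing, since $\lb Y,\alpha'\rb$ is constant along every geodesic $\alpha$. For horizontal $X$ we have $Xa=d\omega(X,\Theta)=0$. The holonomy group is dense in the circle, so $a$ is constant, and integration over a fiber gives $a=1$.

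The forms $Y^\flat$ obtained from two radii differ by an exact form. A gradient Killing field on a closed manifold vanishes, so $Y$ is independent of $r$. After adding a function on $\Sigma$ to $\theta$, we have $\omega=d\theta$. Finally, $|\omega|^2=G^{-2}+|Y|^2$ is constant on $S_r$.
\end{proof}

If $Y$ is parallel, then $\eta$ is closed and $G$ depends only on $r$, so $E$ has the form (1). Assume that $Y$ is not parallel. For $\lambda>\max|Y|^2$, let $P_\lambda$ be $\Sigma\times S^1$ with the metric $h+G_\lambda^2\eta^2$, where $G_\lambda^{-2}=\lambda-|Y|^2$. Let $\lambda_*$ be the infimum of the $\lambda$ for which $P_\lambda$ has nonnegative Ricci curvature. Since $S_r=P_{\psi(r)}$, we have $\psi\geq\lambda_*$.

\begin{claim}\label{gap}
$\lambda_*>\max|Y|^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{gap}]
We must bound $G_\lambda$ uniformly when $P_\lambda$ has nonnegative Ricci curvature. In a horizontal unit direction $e$, this condition reads
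$$\frac{\Hess G_\lambda(e,e)}{G_\lambda}+\frac12G_\lambda^2\,|d\eta(e,\cdot)|^2\leq\Ric_h(e,e)\leq C.$$
If $|Y|$ is constant, this bounds the constant $G_\lambda$, because $d\eta=-dY^\flat$ is not identically zero. Otherwise $\min G_\lambda$ is uniformly bounded. Along any unit speed geodesic of $\Sigma$, the function $u=(\log G_\lambda)'$ satisfies $u'+u^2\leq C$ on all of $\R$, so $u^2\leq C$. Hence $\max G_\lambda$ is bounded as well.
\end{proof}

By Claim~\ref{normal}, for any $\lambda>0$ the inverse of the metric of $E$ is
\begin{equation}\label{cometric}
\partial_r^2+h^{-1}+2Y\Theta+\psi\,\Theta^2
=\Big(h^{-1}-\frac{Y^2}{\lambda}\Big)+\Big(\partial_r^2+(\psi-\lambda)\Theta^2\Big)+V^2,
\end{equation}
where products are symmetric and $V=Y/\sqrt\lambda+\sqrt\lambda\,\Theta$. Choose $\lambda$ with $\max|Y|^2<\lambda<\lambda_*$. The first term on the right is the inverse of a $Y$-invariant metric on $\Sigma$. Call this Riemannian manifold $N_\lambda$. The second term is the inverse of $dr^2+f_\lambda^2d\theta^2$, where for any fixed $x\in\Sigma$,
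$$f_\lambda=(\psi-\lambda)^{-1/2}=G(x,r)\big(1-(\lambda-|Y(x)|^2)\,G(x,r)^2\big)^{-1/2}.$$
The fiber over $x$ is smooth, so $G(x,\cdot)$ extends to a smooth odd function with derivative $1$ at $0$. The same is then true of $f_\lambda$, which therefore defines a smooth complete plane $F_\lambda$.

Now $V$ is a Killing field on $N_\lambda\times F_\lambda$. Adding $V^2$ to the inverse metric is Cheeger's construction~\cite{C}: it produces the quotient of $N_\lambda\times F_\lambda\times\R$ by the flow of $(V,1)$. So~\eqref{cometric} says that $E$ has the form (2).
\end{proof}

\section{Rigidity in dimension four, and sharpness}\label{rigidity}

The factors $N_\lambda$ and $F_\lambda$ depend on the choice of $\lambda$. When $n=2$, the extreme value $\lambda_*$ makes both of them nonnegatively curved.

\begin{proof}[Proof of Theorem~\ref{four}]
O'Neill's formula shows that (c) implies (b), and (b) clearly implies (a). Assume (a). In a local product of two surfaces, $\Ric_2\geq0$ forces both to be nonnegatively curved. So we may assume that we are in the situation of~\eqref{cometric}. That formula, with $\psi$ replaced by $\lambda$ and the term $\partial_r^2$ omitted, shows that $P_\lambda$ is locally isometric to $N_\lambda\times\R$. Hence $N_{\lambda_*}$ has nonnegative curvature, while $N_\lambda$ has a point $x$ of negative curvature whenever $\max|Y|^2<\lambda<\lambda_*$.

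Fix such a $\lambda$, and suppose that $F_\lambda$ also has a point $y$ of negative curvature. Let $\sigma$ and $\tau$ be the area forms of $N_\lambda$ and $F_\lambda$. The differential of the $1$-form dual to $(V,1)$ is a combination of $\sigma$ and $\tau$. So by O'Neill's formula, the curvature in $E$ of a horizontal plane $\Pi$ at $(x,y,0)$ is
$$K_N(x)\,\sigma(\Pi)^2+K_F(y)\,\tau(\Pi)^2+\big(a_1\sigma(\Pi)+a_2\tau(\Pi)\big)^2$$
for some numbers $a_1,a_2$. The horizontal space projects isomorphically to $T_xN_\lambda\oplus T_yF_\lambda$, so $(\sigma(\Pi),\tau(\Pi))$ can point in any direction. Choose $\Pi$ so that this vector is nonzero and the last square vanishes. Then $\Pi$ has negative curvature.

Let $v\in\Pi$ be a unit vector. The forms $\sigma(v,\cdot)$ and $\tau(v,\cdot)$ have a common nonzero null vector in the $3$-dimensional space $v^\perp$. So $R(\cdot,v)v$ has both a zero eigenvalue and a negative eigenvalue on $v^\perp$. This contradicts $\Ric_2\geq0$.

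Thus $f_\lambda$ is concave. In particular $f_\lambda\leq r$, that is, $\psi-\lambda\geq r^{-2}$. Letting $\lambda\to\lambda_*$, we see that $\psi>\lambda_*$ everywhere and that $f_{\lambda_*}$ is concave. So~\eqref{cometric} with $\lambda=\lambda_*$ gives (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For $0<\eps\leq1/2$, let $k=1+\eps\log\cosh r$, and consider the complete metric
$$dr^2+\tanh^2r\,d\theta^2+k^2g_{S^n}.$$
Its volume growth has order $R^{n+1}$, while the metrics in Theorem~\ref{main} have at most quadratic growth. Its curvature operator is diagonal. The plane tangent to $\R^2$ has curvature $K_1=2/\cosh^2r$, and planes tangent to $S^n$ have curvature $K_2=(1-\eps^2\tanh^2r)/k^2$. All mixed planes have curvature $-\mu$, where $\mu=\eps/(k\cosh^2r)$. Since $1\leq k\leq\cosh^2r$, we have $\mu\leq2\eps\min\{K_1,K_2\}$.

Let $v$ be a unit vector making angle $\alpha$ with the $\R^2$ factor. The eigenvalues of $R(\cdot,v)v$ on $v^\perp$ are
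$$-\mu,\qquad K_1\cos^2\alpha-\mu\sin^2\alpha,\qquad K_2\sin^2\alpha-\mu\cos^2\alpha,$$
the last with multiplicity $n-1$. All of them are at least $-\mu$, and the largest is at least $(\frac1{4\eps}-1)\mu$. It suffices to choose $\eps$ with $\delta(\frac1{4\eps}-1)>n$.
\end{proof}

For $n\geq3$ we have not determined which of the quotients in Theorem~\ref{main} satisfy $\Ric_n\geq0$. One should not expect Theorem~\ref{four} to extend to $n\geq4$, since the product of $N^n$ with a flat plane has $\Ric_n\geq0$ as soon as $N$ has $\Ric_{n-2}\geq0$. Our arguments are also confined to rank two, where the volume bound is quadratic and Lemma~\ref{proper} applies. It would be interesting to know whether every complete metric with $\Ric_n\geq0$ on $M^n\times\R^k$ has a soul when $k\geq3$.

\end{document}
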